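# Constant mean curvature foliations of asymptotically hyperbolic manifolds: sharp decay, all dimensions, and uniqueness without pinching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymptotically hyperbolic end of dimension $n\ge3$ with timelike mass vector is foliated by spheres of constant mean curvature (CMC) whose centers converge to the center of mass. We assume only $C^1$ decay of the metric at a rate $\tau>n/2$, together with decay of the scalar curvature. The best previous result, due to Nerz, requires $n=3$, $\tau>5/2$ and decay of the Ricci tensor. In dimension three, if the curvature tends to $-1$, we also show that every connected stable CMC surface enclosing a large ball is a leaf. No radius pinching, genus bound or Hawking mass bound is assumed.

## 1. Introduction

Let $n\ge3$, $N=n-1$ and $\omega_N=|S^N|$. View hyperbolic space $(\mathbb H^n,b)$ as the upper unit hyperboloid in $\mathbb R^{1,n}$. Its position vector is $x=(\cosh r,\sinh r\,\omega)$, with $\omega\in S^N$, and its origin is $o=(1,0)$. Let $g=b+h$ be a smooth metric on $\{r\ge r_*\}$ with

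$$|h|+|\bar\nabla h|=O(e^{-\tau r}),\qquad R_g+nN=O(e^{-\upsilon r}),\qquad \tau>\frac n2,\quad \upsilon>n. \tag{1.1}$$

Norms and derivatives are taken with respect to $b$. The mass vector of Chruściel and Herzlich [CH] is

$$\mathbf m=\frac1{2N\omega_N}\lim_{R\to\infty}\int_{\{r=R\}}\mathbb U(x)(\partial_r)\,d\mu\in\mathbb R^{1,n}, \tag{1.2}$$

where $\mathbb U(V)=V(\operatorname{div}h-d\operatorname{tr}h)+(\operatorname{tr}h)\,dV-h(\bar\nabla V,\cdot)$ is applied to each component of $x$.

If $\mathbf m$ is timelike, write $\mathbf m=m\,p_g$ with $m\ne0$ and $p_g\in\mathbb H^n$. Following [CCS], $p_g$ is the *center of mass*. The *center* of a closed hypersurface $\Sigma$ is the point of $\mathbb H^n$ proportional to $\int_\Sigma x\,d\mu$.

A closed connected embedded hypersurface is *enclosing* if it bounds a compact region of $\mathbb H^n$ containing $o$. We use outward normals, with the sign convention that spheres have positive mean curvature. The Jacobi operator is
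$$J=-\Delta_{\Sigma,g}-|A_g|^2-\operatorname{Ric}_g(\nu_g,\nu_g).$$
A CMC hypersurface is *stable* if $\int\phi J\phi\,d\mu_g\ge0$ whenever $\int\phi\,d\mu_g=0$.

### Previous results

The following results concern $n=3$.

* Rigger [Ri] and Neves–Tian [NT1] constructed the CMC foliation for metrics within $O(e^{-5r})$ of Schwarzschild–anti-de Sitter with positive mass. Uniqueness in [NT1] is among stable spheres with $\max r\le\frac65\min r+C$. In [NT2], Neves and Tian treated metrics with a positive mass aspect function, with uniqueness under $\max r\le\min r+C$.
* Nerz [Ne] proved existence for timelike $\mathbf m$ when $\tau>5/2$, $\upsilon>3$ and $\operatorname{Ric}_g-\operatorname{Ric}_b=O(e^{-\tau r})$. He proved uniqueness among almost stable spheres with $\max r\le\zeta\min r$, for a suitable $\zeta<7/6$.
* Chodosh, Eichmair, Shi and Zhu [CESZ, Theorem 1.1] replaced radius pinching by an a priori upper bound on the Hawking mass, for stable spheres under the asymptotics of [NT1]. In exact Schwarzschild–anti-de Sitter space, unconditional uniqueness is due to Brendle [Br].

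Tenan's recent spacetime version [Te] also assumes the asymptotics of [NT1]. In higher dimensions, Mazzeo and Pacard [MP] treat conformally compact metrics under a nondegeneracy condition. For the asymptotically flat theory, see [HY, QT, EK].

### New results

We say that $\Sigma$ is *$\theta$-close to the geodesic sphere $S_\sigma(p)$* if, in polar coordinates about $p$, it is a graph $r=\sigma+u(\omega)$ with
$$|u|+|Du|/\sinh\sigma\le\theta.$$
Here $D$ is the connection of the unit sphere $(S^N,g_S)$.

**Theorem A.** *Let $n\ge3$, let $g$ satisfy (1.1), and let $\mathbf m$ be timelike. Fix $\varepsilon\in(0,1)$ with $\varepsilon\le\min\{2\tau-n,\upsilon-n\}$. A neighborhood of infinity is smoothly foliated by spheres $\Sigma_\sigma$, $\sigma>\sigma_0$, with $H_g=N\coth\sigma$. They have the following properties.*

1. *$\Sigma_\sigma$ is $O(e^{-\varepsilon\sigma})$-close to $S_\sigma(p_g)$, and its center is within $O(e^{-\varepsilon\sigma})$ of $p_g$. The lapse of the foliation is $1+O(e^{-\varepsilon\sigma})$.*
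2. *The eigenvalues $\Lambda_0<\Lambda_1\le\cdots$ of $J$ satisfy $\Lambda_0\le-\frac12\sinh^{-2}\sigma$, $\Lambda_{n+1}\ge\sinh^{-2}\sigma$, and*
$$\Lambda_i=\frac{n(n-1)m}{\sinh^n\sigma}\bigl(1+O(e^{-\varepsilon\sigma})\bigr),\qquad 1\le i\le n.$$
*The leaves are strictly stable if $m>0$ and unstable if $m<0$.*
3. *$\Sigma_\sigma$ is the only hypersurface with $H_g=N\coth\sigma$ that is $\theta_0$-close to $S_\sigma(p_g)$. Here $\theta_0>0$ depends only on $n$.*

**Theorem B.** *In the setting of Theorem A let $n=3$. There are $r_1,\Lambda_*>0$ such that an enclosing CMC surface $\Sigma\subset\{r\ge r_1\}$ is a leaf of the foliation whenever one of the following holds:*

* *(a) its principal curvatures are at least $1/2$;*
* *(b) $|\operatorname{Ric}_g+2g|\to0$ at infinity, and $\int\phi J\phi\,d\mu_g\ge-\Lambda_*\int\phi^2\,d\mu_g$ for all $\phi$ of mean zero.*

Case (b) covers all stable enclosing surfaces and all enclosing surfaces in the uniqueness class of [Ne]. To my knowledge it is new even under the asymptotics of [NT1, CESZ]. Section 7 shows that both theorems fail at $\tau=n/2$, and that "enclosing" cannot be omitted.

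### Method

On a sphere of area radius $\lambda$, the perturbation $h$ changes the mean curvature by $O(\lambda^{-\tau})$. A direct estimate then gives a graph function of size $\lambda^{2-\tau}$, which leads to the threshold $5/2$ in [Ne].

We show that the scalar curvature condition makes the leading part of this change a tangential divergence (Lemma 2.1). The graph function therefore has size $\lambda^{1-\tau}$. Its square is smaller than the mass term $\lambda^{2-n}$ exactly when $\tau>n/2$.

For Theorem B we combine this observation with a Möbius invariant estimate for Liouville's equation. That estimate is insensitive to how far off center the surface lies.

## 2. Two integral formulas

We lower $\tau$ so that
$$2\tau=n+\varepsilon .$$
Then $1<\tau<N$ and $R_g+nN=O(e^{-2\tau r})$. We increase $r_*$ so that $r_*\ge1$ and $|h|\le1/2$.

Scalar curvature is affine in $\bar\nabla^2h$, with coefficients depending smoothly on $h$. It therefore differs from its linearization at $b$ by the divergence of an $O(|h||\bar\nabla h|)$ term and by an $O(|h|^2+|\bar\nabla h|^2)$ term. Thus

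$$\begin{gathered}|h|+|\bar\nabla h|\le Ce^{-\tau r},\\ \operatorname{div}\operatorname{div}h-\bar\Delta\operatorname{tr}h+N\operatorname{tr}h=\operatorname{div}Z+Z_0,\qquad |Z|+|Z_0|\le Ce^{-2\tau r}.\end{gathered} \tag{2.1}$$

Call a metric *admissible* if it satisfies (2.1). Convex combinations of admissible metrics are admissible with uniform constants. Sections 2 and 3 use only admissibility.

Each component $V$ of $x$ satisfies $\bar\nabla^2V=Vb$. Hence $\operatorname{div}\mathbb U(V)=V(\operatorname{div}Z+Z_0)$, and

$$\operatorname{div}(\mathbb U(V)-VZ)=O(e^{(1-2\tau)r}). \tag{2.2}$$

The right side is integrable. So $\mathbf m$ exists, is linear in $h$, and does not depend on the center of the spheres used in (1.2).

For a hypersurface $\Sigma$, the symbols $\nu,A,H,d\mu,\nabla$ refer to the geometry induced by $b$. Those for $g$ carry a subscript. We have

$$|A-A_g|+|H-H_g|\le Ce^{-\tau r}(1+|A|). \tag{2.3}$$

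Vectors in $\mathbb R^{1,n}$ are estimated in the Euclidean norm. Constants $C_n$ depend only on $n$. Constants $C$ may depend on the metric, but never on the hypersurface.

**Lemma 2.1.** *Let $\Sigma$ be a radial graph over $S^N$ with $c:=\langle\nu,\partial_r\rangle\ge2/5$. Put $Y=e^{-r}+|\nabla r|+|A-b|$. For every Lipschitz function $\psi$ on $\Sigma$,*

$$\Bigl|\int_\Sigma(H-H_g)\psi\,d\mu\Bigr|\le C\int_\Sigma e^{-\tau r}\bigl(|\nabla\psi|+Y|\psi|\bigr)d\mu. \tag{2.4}$$

*Moreover, let $\kappa\in[0,2]$, $B=A-\kappa b$, $z=\kappa x-\nu$ and $r_0=\min_\Sigma r$. Then*

$$2N\omega_N\mathbf m=\int_\Sigma\bigl(2(H-H_g)x-(\operatorname{tr}_\Sigma h)z\bigr)d\mu+O\Bigl(e^{-\varepsilon r_0}+\int_\Sigma e^r|B|^2d\mu\Bigr). \tag{2.5}$$

*Proof.* Let $X$ be the tangential part of $h(\nu,\cdot)$. The standard linearization of mean curvature with respect to the metric gives
$$2(H_g-H)=(d\operatorname{tr}h-\operatorname{div}h)(\nu)-\operatorname{div}_\Sigma X-\langle A,h\rangle_\Sigma+O\bigl(e^{-2\tau r}(1+|A|)\bigr).$$
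As in Jang–Miao [JM], for each component $V$ of $x$ it follows that

$$\begin{aligned}\mathbb U(V)(\nu)={}&2V(H-H_g)-\operatorname{div}_\Sigma(VX)+\langle(\partial_\nu V)b-VA,h\rangle_\Sigma\\&+O\bigl(e^{(1-2\tau)r}(1+|A|)\bigr).\end{aligned} \tag{2.6}$$

We have $d\mu=c^{-1}\sinh^Nr\,d\omega$, so $\int_\Sigma e^{(1-2\tau)r}d\mu\le Ce^{-\varepsilon r_0}$. Integrating (2.2) outside $\Sigma$ gives
$$\int_\Sigma\mathbb U(x)(\nu)\,d\mu=2N\omega_N\mathbf m+O(e^{-\varepsilon r_0}).$$
Also $(\partial_\nu x)b-xA=-zb-xB$. Integrating (2.6) and using $2|B||h|\le|B|^2+|h|^2$ proves (2.5).

For (2.4), take $V=\cosh r$, $\chi=\psi/V$ and $U=\mathbb U(V)-VZ$. Then $|(\partial_\nu V)b-VA|\le CVY$ and $V|\nabla\chi|\le|\nabla\psi|+Y|\psi|$. Multiply (2.6) by $\chi$ and integrate the divergence term by parts. This leaves only $\int_\Sigma\chi\,U(\nu)\,d\mu$ to be estimated.

Extend $\chi$ to be constant along rays, so that $|\bar\nabla\chi|=|D\chi|/\sinh r$. Apply the divergence theorem to $\chi U$ between $\{r=r_*\}$ and $\Sigma$. Using (2.2) and $|U|\le Ce^{(1-\tau)r}$, we obtain
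$$\begin{aligned}\Bigl|\int_\Sigma\chi U(\nu)d\mu\Bigr|&\le C\int_{S^N}\Bigl(|\chi|+\int_{r_*}^{r(\omega)}\bigl(e^{-\varepsilon t}|\chi|+e^{(N-\tau)t}|D\chi|\bigr)dt\Bigr)d\omega\\&\le C\int_{S^N}\bigl(|\chi|+e^{(N-\tau)r}|D\chi|\bigr)d\omega .\end{aligned}$$
On $\Sigma$ we have $|D\chi|\le CV|\nabla\chi|$ and $|\chi|\,d\omega\le Ce^{-nr}|\psi|\,d\mu$. Since $n\ge\tau+1$, this proves (2.4). ∎

## 3. CMC hypersurfaces near a sphere

In Sections 3 and 4 put
$$\lambda=\sinh\sigma,\qquad\kappa=\coth\sigma,\qquad\delta=\lambda^{1-\tau},\qquad q=2n.$$
Then $\lambda^{N-1}\delta^2=\lambda^{-\varepsilon}$ and $\lambda^{2-n}\le\delta\le\lambda^{-\varepsilon}$. Function norms and $\Delta$ refer to the unit sphere. We use the standard estimates

$$\|u\|_{W^{j,q}}\le C_n\Bigl(\|\Delta u+Nu\|_{W^{j-2,q}}+\Bigl|\int u\,\omega\,d\omega\Bigr|\Bigr),\qquad j=1,2. \tag{3.1}$$

We also need an elementary fact about changing centers. For small $\theta$ and $d=d(p,p')$, and large $\sigma$, a hypersurface $\theta$-close to $S_\sigma(p)$ is $C_n(\theta+d)$-close to $S_\sigma(p')$. Indeed, on it the two distance functions differ by at most $d$, and their gradients by $O(d/\lambda)$.

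**Proposition 3.1.** *There is $\theta_0=\theta_0(n)>0$ with the following property. Let $g$ be admissible and $\sigma$ large. Suppose $\Sigma$ is $\theta_0$-close to $S_\sigma(o)$ and has $H_g=N\kappa$. Then its center $p$ satisfies $d(o,p)\le1$, and in polar coordinates about $p$ it is a graph $r=\sigma+u$ with*

$$\|u\|_{W^{1,q}}+\lambda^{-1}\|u\|_{W^{2,q}}+\lambda\|A-\kappa b\|_{L^q}\le C\delta. \tag{3.2}$$

*Furthermore,*

$$\mathbf m=\frac{\omega_N\lambda^N-|\Sigma|_g}{N\omega_N\lambda}\,p+O(\lambda^{-\varepsilon}). \tag{3.3}$$

*Proof.* The definition of the center gives $d(o,p)\le C_n\theta_0$. Take $p$ as the new origin. This changes the constants in (2.1) by bounded factors. Now $|u|+\lambda^{-1}|Du|\le C_n\theta_0$.

Put $s=\sinh(\sigma+u)$ and $W=(1+s^{-2}|Du|^2)^{1/2}$, so that $d\mu=s^NW\,d\omega$. Since $p$ is the center, $\int s^nW\omega\,d\omega=0$. Expanding this identity gives

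$$\Bigl|\int u\,\omega\,d\omega\Bigr|\le C_n\theta_0\|u\|_{W^{1,1}}. \tag{3.4}$$

The induced metric is $s^2g_S+du^2$, and
$$A=W^{-1}\bigl(\coth r\,(s^2g_S+2\,du^2)-D^2u\bigr).$$
Also $s^2(\coth r-\kappa)=-u+O(u^2)$. With $B=A-\kappa b$ and $f=s^2(H-H_g)$, we obtain

$$|B|\le C_n\lambda^{-2}(|D^2u|+|Du|^2+|u|), \tag{3.5}$$

$$-\operatorname{div}(W^{-1}Du)-Nu=f+E,\qquad |E|\le C_n(u^2+|Du|^2). \tag{3.6}$$

*Second derivatives.* By (2.3), $|f|\le C\lambda\delta(1+|B|)$. For large $\sigma$, (3.5) and (3.6) therefore give
$$|\Delta u+Nu|\le C\lambda\delta+C_n\theta_0(|D^2u|+|u|)+C_n|Du|^2.$$
Use (3.1), (3.4) and the Gagliardo–Nirenberg inequality $\|Du\|_{2q}^2\le C_n\|u\|_\infty\|D^2u\|_q$. For small $\theta_0$ we obtain $\|u\|_{W^{2,q}}\le C\lambda\delta$, and then $\lambda\|B\|_q\le C\delta$.

*First derivatives.* Put $F=1+|Du|+\lambda|B|$. Then $(W-1)|f|\le C\delta F$. Applying (2.4) to $s^{2-N}\psi$ gives

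$$\Bigl|\int f\psi\,d\omega\Bigr|\le C\delta\int(|D\psi|+F|\psi|)\,d\omega. \tag{3.7}$$

Test (3.6) with $u|\psi|$. Use (3.7), and absorb the term $C_n|u||Du|^2|\psi|$ on the left. This yields
$$\int|Du|^2|\psi|\le C_n\theta_0\int(|Du||D\psi|+|u||\psi|)+C\delta\int(|D\psi|+F|\psi|).$$
This controls $E$ in $W^{-1,q}$. Since $\|F\|_q\le C+\|Du\|_q$ and $|W^{-1}-1|\le C_n\theta_0$, equation (3.6) implies
$$\|\Delta u+Nu\|_{W^{-1,q}}\le(C_n\theta_0+C\delta)\|u\|_{W^{1,q}}+C\delta.$$
Together with (3.1) and (3.4), this proves (3.2).

*The mass.* By (3.2), the error in (2.5) is $O(\lambda^{-\varepsilon})$. Write
$$xs^{N-2}=\lambda^{N-1}\bigl((\kappa,\omega)+\xi\bigr),\qquad |\xi|+|D\xi|\le C(|u|+|Du|).$$
Test (3.6) with this function. We have $(W-1)|f|\le C|Du|^2|B|$ and $(1-W^{-1})|Du|\le C|Du|^2$. Since $(\Delta+N)\omega=0$, we get
$$\begin{aligned}\int_\Sigma(H-H_g)x\,d\mu&=\lambda^{N-1}\Bigl(\int(-\Delta u-Nu)(\kappa,\omega)\,d\omega+O(\delta^2)\Bigr)\\&=-N\kappa\lambda^{N-1}\Bigl(\int u\,d\omega\Bigr)p+O(\lambda^{-\varepsilon}).\end{aligned}$$

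Next, $\kappa x-\partial_r=\lambda^{-1}(\cosh u,\sinh u\,\omega)$ and $\nu=W^{-1}(\partial_r-s^{-1}(0,Du))$. Thus $|\lambda z-p|\le C(|u|+|Du|+|Du|^2)$, and
$$\int_\Sigma(\operatorname{tr}_\Sigma h)z\,d\mu=\lambda^{-1}\Bigl(\int_\Sigma\operatorname{tr}_\Sigma h\,d\mu\Bigr)p+O(\lambda^{-\varepsilon}).$$
Finally,
$$|\Sigma|_g=\lambda^N\Bigl(\omega_N+N\kappa\int u\,d\omega+O(\delta^2)\Bigr)+\frac12\int_\Sigma\operatorname{tr}_\Sigma h\,d\mu.$$
Inserting the last three formulas in (2.5) gives (3.3). ∎

From now until Section 7, $\mathbf m$ is timelike and we take $o=p_g$. Then $\mathbf m=m\,o$. The time component of (3.3) shows that the coefficient of $p$ is bounded away from zero. The spatial components then control $d(o,p)$, and we obtain

$$d(o,p)\le C\lambda^{-\varepsilon},\qquad \lambda^{-N}|\Sigma|_g=\omega_N-N\omega_Nm\lambda^{2-n}+O(\delta^2). \tag{3.8}$$

By (3.2) and Sobolev embedding, $\Sigma$ is $C\delta$-close to $S_\sigma(p)$. Hence

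$$\Sigma\text{ is }C\lambda^{-\varepsilon}\text{-close to }S_\sigma(o). \tag{3.9}$$

## 4. Proof of Theorem A

**Proposition 4.1.** *Let $g$ satisfy (1.1), with $\mathbf m=m\,o\neq0$, and let $\Sigma$ be as in Proposition 3.1. For large $\sigma$, assertion 2 of Theorem A holds for $\Sigma$. The solution of $J\psi=-N\lambda^{-2}$ satisfies $\|\psi-1\|_\infty\le C\lambda^{-\varepsilon}$.*

*Proof.* Let $\Psi:S^N\to\Sigma$ be the graph parametrization about $p$, and put $\gamma=\lambda^{-2}\Psi^*g=g_S+k$. Then
$$k=(\lambda^{-2}s^2-1)g_S+\lambda^{-2}(du^2+\Psi^*h).$$
Since $|d\Psi|\le C\lambda$ and $|\bar\nabla d\Psi|\le C(\lambda^2+|D^2u|)$, we have
$$|k|+|Dk|\le C(|u|+|Du|+\lambda^{-1}|D^2u|+\delta).$$
Thus $\|k\|_\infty+\|k\|_{W^{1,q}}\le C\delta$.

*The quadratic form.* The Gauss equation eliminates the Ricci tensor from $J$. It shows that the bilinear form of $\lambda^2J$ is
$$Q(\phi,\chi)=\int\bigl(\langle d\phi,d\chi\rangle_\gamma-N\phi\chi\bigr)d\mu_\gamma+\int\mathcal V\phi\chi\,d\omega,$$
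where
$$\mathcal V\,d\omega=\tfrac12\Bigl(R_\gamma-N(N-1)-\lambda^2\bigl(|\mathring A_g|^2+R_g+nN\bigr)\Bigr)d\mu_\gamma .$$
By (2.3) and (3.2), the term containing $\lambda^2$ is $O(\delta^2)$ in $L^{q/2}$, and $L^{q/2}\subset W^{-1,q}$. Expanding $R_\gamma\,d\mu_\gamma$ in divergence form, as in (2.1), gives

$$\bigl\|\mathcal V-\tfrac12R'(k)\bigr\|_{W^{-1,q}}\le C\delta^2,\qquad\|\mathcal V\|_{W^{-1,q}}\le C\delta. \tag{4.1}$$

Here $R'$ is the linearized scalar curvature at $g_S$. Its adjoint is
$$R'^*\phi=D^2\phi-(\Delta\phi+(N-1)\phi)g_S.$$

Let $Q_0$ be the form of $-\Delta-N$. Since $q>N$, multiplication maps $W^{1,t}\times W^{1,t'}$ continuously into $W^{1,q'}$ for $t=2$ and $t=q$. Therefore

$$|(Q-Q_0)(\phi,\chi)|\le C\delta\|\phi\|_{W^{1,t}}\|\chi\|_{W^{1,t'}},\qquad t\in\{2,q\}. \tag{4.2}$$

Let $\phi=a\cdot\omega$ with $|a|=1$. Then $D^2\phi=-\phi g_S$ and $|D\phi|^2+\phi^2=1$. It follows that $R'^*\phi=0$ and
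$$\tfrac12R'^*(\phi^2)=d\phi\otimes d\phi+\bigl(\tfrac{N-1}2\phi^2-|D\phi|^2\bigr)g_S.$$
The part of $Q(\phi,\phi)$ that is linear in $k$ is consequently
$$\int\Bigl(-k(D\phi,D\phi)+\tfrac12\operatorname{tr}k\,(|D\phi|^2-N\phi^2)+\tfrac12\langle k,R'^*(\phi^2)\rangle\Bigr)=-\frac12\int\operatorname{tr}k.$$
This equals $\omega_N-\lambda^{-N}|\Sigma|_g+O(\delta^2)$. Using (3.8), (4.1) and $\|\phi\|_2^2=\omega_N/n$, we find that every first spherical harmonic $\phi$ satisfies

$$Q(\phi,\phi)=\bigl(nNm\lambda^{2-n}+O(\delta^2)\bigr)\|\phi\|_2^2,\qquad\Bigl|\int\mathcal V\phi\,d\omega\Bigr|\le C\delta^2\|\phi\|_2. \tag{4.3}$$

*The spectrum.* Decompose a general $\phi=\phi_0+\phi_1+\phi_2$ into spherical harmonics of degree $0$, degree $1$, and degree at least $2$. By (4.2), (4.3) and Young's inequality, $Q(\phi,\phi)$ differs from
$$-N\|\phi_0\|_2^2+nNm\lambda^{2-n}\|\phi_1\|_2^2+Q_0(\phi_2,\phi_2)$$
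by at most
$$\tfrac N2\|\phi_0\|_2^2+C\delta^2\|\phi_1\|_2^2+\tfrac12Q_0(\phi_2,\phi_2).$$
Since $d\mu_\gamma=(1+O(\delta))d\omega$ and $\delta^2=\lambda^{2-n-\varepsilon}$, the min–max principle gives the stated eigenvalue estimates. In particular, $J$ is invertible. Its number of negative eigenvalues is $\iota=1$ if $m>0$, and $\iota=n+1$ if $m<0$.

*The lapse.* Put $\phi=\psi-1$ and $\phi^\perp=\phi_0+\phi_2$. The equation for $\psi$ reads $Q(\phi,\chi)=-\int\mathcal V\chi\,d\omega$ for all $\chi$. By (3.1), (4.1) and (4.2),
$$\|\phi^\perp\|_{W^{1,q}}\le C\delta(1+\|\phi_1\|_2).$$
Taking $\chi=\phi_1$ and using (4.2) and (4.3), we obtain
$$\lambda^{2-n}\|\phi_1\|_2\le C\delta^2(1+\|\phi_1\|_2).$$
Thus $\|\phi\|_\infty\le C\lambda^{-\varepsilon}$.

*Stability.* We have $Q(\psi,\chi)=-N\int\chi\,d\mu_\gamma$. So $Q(\psi,\psi)<0$, and the functions of mean zero form the $Q$-orthogonal complement of $\psi$. On that space $Q$ is nondegenerate and has index $\iota-1$. ∎

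*Proof of Theorem A.* As in [Me, NT2, Ne], we deform $g$ to a model metric. We count solutions by degree, so no spectral information is needed along the deformation. Let
$$g_0=\frac{ds^2}{1+s^2-2ms^{2-n}}+s^2g_S,\qquad s=\sinh r.$$
This metric satisfies (1.1) and has mass vector $m\,o$. The metrics $g_t=(1-t)g_0+tg$, $t\in[0,1]$, are uniformly admissible and have the same mass vector.

Fix a large $\sigma$. For graphs $r=\sigma+u$ about $o$, the equation $H_{g_t}=N\kappa$ has the form
$$-a_t^{ij}(\omega,u,Du)D_iD_ju+f_t(\omega,u,Du)=0,$$
with smooth coefficients and $a_t$ positive definite. Define
$$T_tu=\bigl(1-a_t^{ij}(\omega,u,Du)D_iD_j\bigr)^{-1}\bigl(u-f_t(\omega,u,Du)\bigr).$$
By Schauder theory, $T_t$ is a compact homotopy on the closure of
$$\mathcal O=\bigl\{u\in C^{1,1/2}(S^N):\ \sup(|u|+\lambda^{-1}|Du|)<\theta_0,\ \|u\|_{C^{1,1/2}}<K\bigr\}.$$
Its fixed points are exactly the solutions, and they are smooth. Since $W^{2,q}\subset C^{1,1/2}$, (3.2) and (3.9) show that no solution lies on $\partial\mathcal O$ if $K=K(\sigma)$ is large. Hence the Leray–Schauder degree of $I-T_t$ on $\mathcal O$ is independent of $t$.

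For $t=0$ and $t=1$, Proposition 4.1 applies. We claim that every solution has local degree $(-1)^\iota$. Put $\beta=g_t(\partial_r,\nu_{g_t})>0$ and $L=1-a_t^{ij}D_iD_j$. For a large constant $M$, the derivative of $I-T_t$ at a solution is
$$L^{-1}J\beta=\bigl[L^{-1}(J+M)\beta\bigr]\circ\bigl[\beta^{-1}(I-M(J+M)^{-1})\beta\bigr].$$
The operators $L$ and $(J+M)\beta$ have the same principal part and positive zeroth-order coefficients. By the maximum principle, the first factor is joined to $I$ by a segment of invertible compact perturbations of $I$. The second factor is invertible and has exactly $\iota$ negative eigenvalues. This proves the claim. So the number of solutions is the same for $t=0$ and $t=1$.

For $t=0$ the solutions are isolated, hence invariant under the connected group $SO(n)$. They are therefore coordinate spheres with $s^{-2}-2ms^{-n}=\lambda^{-2}$. There is exactly one such sphere in $\mathcal O$. Thus there is exactly one solution $\Sigma_\sigma$ for $g$, which proves assertion 3.

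By uniqueness and the implicit function theorem, $\Sigma_\sigma$ depends smoothly on $\sigma$. Differentiating $H_g=N\coth\sigma$ shows that its normal speed $\psi$ satisfies $J\psi=-N\lambda^{-2}$. Hence $\psi=1+O(\lambda^{-\varepsilon})>0$. The radial graph functions are therefore strictly increasing in $\sigma$ and tend to infinity, so the $\Sigma_\sigma$ foliate a neighborhood of infinity. The remaining assertions follow from (3.8), (3.9) and Proposition 4.1. ∎

## 5. Stability of Liouville's equation in $L^1$

In Sections 5 and 6, $n=3$, and a bar denotes the mean over the standard $S^2$. The Green's function of $S^2$ is $-\frac1{2\pi}\log\operatorname{dist}+O(1)$. Green's formula and Jensen's inequality give the following standard facts; see Brezis–Merle [BM].

* **(G1)** If $\|\Delta w\|_1\le t$, then $\|Dw\|_{3/2}\le Ct$ and $\int e^{|w-\bar w|/t}d\omega\le C$.
* **(G2)** If $\|\Delta w_j\|_1$ is bounded and $\int_U|\Delta w_j|\le2$ on an open set $U$, then $e^{2(w_j-\bar w_j)}$ is bounded in $L^2_{\rm loc}(U)$.
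* **(G3)** If $\Delta w\le2$, then $\bar w\le\min w+C$.

For $p\in\mathbb H^3$ put
$$w_p(\omega)=-\log\bigl(-\langle p,(1,\omega)\rangle\bigr),\qquad d\omega_p=e^{2w_p}d\omega .$$
The metrics $e^{2w_p}g_S$ are precisely the Möbius pullbacks of $g_S$. In particular, $1-\Delta w_p=e^{2w_p}$.

The next lemma is a quantitative form of a known compactness property; compare [LST].

**Lemma 5.1.** *There is $C$ such that the following holds for all small $\delta>0$. If $w\in C^\infty(S^2)$ and $\|1-\Delta w-e^{2w}\|_1\le\delta$, then for some $p\in\mathbb H^3$,*
$$\|\Delta(w-w_p)\|_1\le C\delta,\qquad\int e^{|w-w_p|/(C\delta)}d\omega_p\le C.$$

*Proof.* The statement is invariant under pulling back $e^{2w}g_S$ by Möbius maps. It suffices to show that every sequence $w_j$ with $\delta_j\to0$ has a subsequence along which the conclusion holds with a uniform constant. The areas of $e^{2w_j}g_S$ tend to $4\pi$.

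In a stereographic chart, translate and dilate so that the central unit disc has area $1$ in this metric and no unit disc has larger area. By (G1) and (G2), along a subsequence $w_j-\bar w_j$ converges in $L^1$ and almost everywhere, and $e^{2(w_j-\bar w_j)}$ converges in $L^1_{\rm loc}$ away from the pole. The normalization forces $\bar w_j$ to converge.

The limit $w_\infty$ solves $1-\Delta w_\infty=e^{2w_\infty}$ away from the pole. It is smooth there because $e^{2w_\infty}\in L^2_{\rm loc}$, and it has finite area. By Chen–Li [CL], every conformal metric on $\mathbb R^2$ of curvature $1$ and finite area is the stereographic round metric, up to translation and dilation. After another Möbius map, $w_\infty=0$. Since the total areas converge, $e^{2w_j}\to1$ in $L^1(S^2)$.

Let $\Phi_a$ be the time-one flow of the conformal field $D(a\cdot\omega)$. The maps $a\mapsto\int\Phi_a\,e^{2w_j}d\omega$ converge uniformly to $a\mapsto\int\Phi_a\,d\omega$. The limit vanishes at $0$ and has derivative $\frac{8\pi}3I$ there. So the approximating maps have zeros $a_j\to0$. Pushing forward by $\Phi_{a_j}$, we may assume in addition that $\int e^{2w_j}\omega\,d\omega=0$.

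Drop the index and put $t=\|\Delta w\|_1+|\bar w|$. We have $\|\Delta w\|_1\to0$, and then $\bar w\to0$ by (G1). Thus $t\to0$. Again by (G1), $\|e^{2w}-1-2w\|_1\le Ct^2$. Therefore
$$\|\Delta w+2w\|_1\le\delta+Ct^2,\qquad\Bigl|\int w\,\omega\,d\omega\Bigr|\le Ct^2.$$
The kernel of $\Delta+2$ consists of the first harmonics. Hence $\|w\|_1\le C(\delta+t^2)$, and so $t\le C(\delta+t^2)$. This gives $t\le C\delta$, and (G1) yields the conclusion with $p=o$. ∎

## 6. Proof of Theorem B

Let $\Sigma$ be an enclosing surface with constant $H_g=2\kappa$ and with $r_0=\min_\Sigma r$ large. In this section put
$$\eta=e^{-r_0},\qquad\alpha=\tau-1\in(\tfrac12,1),\qquad\delta=\eta^\alpha .$$
Then $\delta^2=\eta^{1+\varepsilon}$ and $\delta\le\eta^\varepsilon$. Comparison with coordinate spheres at the maximum and minimum of $r$ gives

$$-Ce^{-\tau\max r}\le\kappa-1\le C\eta^\tau. \tag{6.1}$$

### Step 0. Reduction of (b) to (a)

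We use da Silveira's theorem [dS]. It states that a complete noncompact two-sided CMC surface, stable under compactly supported volume-preserving variations, is a plane if it is immersed in $\mathbb R^3$, and a horosphere if it is immersed in $\mathbb H^3$ with $H\ge2$.

Suppose that (b) does not imply (a) for any choice of $r_1$ and $\Lambda_*$. Then there are surfaces $\Sigma_j$ with $r_0\to\infty$ that satisfy (b) with $\Lambda_*=1/j$ and violate (a). By (6.1), $t_j=\max_{\Sigma_j}|\mathring A_g|$ subconverges to some $t\in(0,\infty]$.

Rescale $g$ by $t_j^2$ about points where this maximum is attained. The ambient metrics converge in $C^1_{\rm loc}$ to the simply connected space form of curvature $-t^{-2}$. Their Ricci tensors converge locally uniformly.

The rescaled surfaces have bounded second fundamental form. In local graph coordinates, the Codazzi equation $\operatorname{div}\mathring A_g=\operatorname{Ric}_g(\nu_g,\cdot)$ is a first-order elliptic system. Its leading coefficients are uniformly Lipschitz and its remaining terms are bounded. So $\mathring A_g$ is bounded in $W^{1,4}_{\rm loc}$, hence precompact in $C^0_{\rm loc}$.

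A subsequence therefore converges in the pointed $C^2_{\rm loc}$ sense to a complete two-sided stable immersed surface with $H=2/t$ and $|\mathring A|=1$ at the base point. It is noncompact, since a closed surface would have $H>2/t$ at a farthest point. This contradicts [dS].

From now on we assume (a).

### Step 1. Weighted integral estimates

By (2.3) and (6.1), the eigenvalues of $A$ lie in $[0.45,\,1.6]$. By Hadamard's theorem in the Klein model, $\Sigma$ bounds a convex body. This body contains $o$, so $\Sigma$ is a radial graph with $c=\langle\nu,\partial_r\rangle>0$.

We have $\nabla c=(A-c\coth r)\nabla r$. At a minimum of $c$, either $c=1$ or $c\coth r$ is an eigenvalue of $A$. Thus $c\ge2/5$, and Lemma 2.1 applies. With $B,z,Y$ as in that lemma,

$$|\operatorname{tr}B|=|H-H_g|\le Ce^{-\tau r},\qquad\int_\Sigma e^{-(2+t)r}d\mu\le C\eta^t\quad(t\ge0). \tag{6.2}$$

Put
$$I_1=\int_\Sigma e^{-\alpha r}\bigl(|\nabla r|^2+|\kappa-1|\bigr)d\mu,\qquad I_2=\int_\Sigma e^r|B|^2d\mu .$$
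We claim that

$$\kappa>1,\qquad I_1\le C\delta,\qquad I_2\le C\eta^\varepsilon. \tag{6.3}$$

Let $V=\cosh r$, so that $\partial_\nu V=c\sinh r$. Recall that $1-c^2=|\nabla r|^2$ and $x-\partial_r=e^{-r}(1,-\omega)$. It follows that
$$|V-\kappa\partial_\nu V|+|z|\le C\bigl(e^{-r}+e^r|\nabla r|^2+e^r|\kappa-1|\bigr).$$
Hence

$$\int_\Sigma e^{-\tau r}\bigl(|V-\kappa\partial_\nu V|+|z|\bigr)d\mu\le C(\delta+I_1). \tag{6.4}$$

By the Codazzi equation, $B-(\operatorname{tr}B)b$ is divergence free. Pair it with $\nabla^2V=(V-\kappa\partial_\nu V)b-(\partial_\nu V)B$ and integrate. This gives the Minkowski identity
$$\int_\Sigma\partial_\nu V\,|B|^2d\mu=\int_\Sigma\Bigl(\partial_\nu V\,(\operatorname{tr}B)^2-(V-\kappa\partial_\nu V)\operatorname{tr}B\Bigr)d\mu.$$
By (6.2) and (6.4),

$$I_2\le C(\eta^\varepsilon+I_1). \tag{6.5}$$

Consequently $\int e^{-2\alpha r}Y^2d\mu\le C(\delta^2+\delta I_1)$. By Cauchy–Schwarz,

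$$\int_\Sigma e^{-\tau r}Y|\psi|\,d\mu\le C(\delta^2+\delta I_1)^{1/2}\Bigl(\int_\Sigma e^{-2r}\psi^2d\mu\Bigr)^{1/2}. \tag{6.6}$$

Apply (2.4) to $e^{-tr}$, and use $1-c\le Y$, (6.2) and (6.6). We obtain

$$\Bigl|\int_\Sigma c\,e^{-tr}\operatorname{tr}B\,d\mu\Bigr|\le C\eta^t(\delta^2+\delta I_1)^{1/2},\qquad t\in\{0,\alpha\}. \tag{6.7}$$

As in [NT1], we now use the identity

$$\Delta_\Sigma r=(1-c)^2+(\coth r-1)(1+c^2)-2(\kappa-1)c-c\operatorname{tr}B. \tag{6.8}$$

Since $\alpha>1/2$ and $c\ge2/5$, we have $\alpha(1-c^2)-(1-c)^2\ge\frac1{14}(1-c^2)$. Multiplying (6.8) by $e^{-\alpha r}$ and integrating gives

$$\frac1{14}\int_\Sigma e^{-\alpha r}|\nabla r|^2d\mu+2(\kappa-1)\int_\Sigma c\,e^{-\alpha r}d\mu\le C\delta+C\delta^{3/2}I_1^{1/2}. \tag{6.9}$$

Suppose $\kappa\le1$. By (6.1), $1-\kappa\le Ce^{-\tau r}$ everywhere on $\Sigma$. Thus $(1-\kappa)\int e^{-\alpha r}d\mu\le C\eta^\varepsilon$, and (6.9) gives $I_1\le C\eta^\varepsilon$. Integrating (6.8) without a weight and using (6.7) then yields
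$$2(\kappa-1)\int_\Sigma c\,d\mu\ge\int_\Sigma(\coth r-1)\,d\mu-C\delta^{1/2}\ge1-C\delta^{1/2}>0.$$
This is a contradiction. So $\kappa>1$, and (6.9) and (6.5) prove (6.3).

Define $\sigma$ by $\kappa=\coth\sigma$.

### Step 2. The Gauss map

We use Epstein's hyperbolic Gauss map $G$ [Ep], defined by the null vector
$$\ell=x+\nu=e^\rho(1,G),\qquad e^\rho=\cosh r+c\sinh r .$$
Since $d\ell=I+A$,
$$e^{2\rho}G^*g_S=b\bigl((I+A)\,\cdot,(I+A)\,\cdot\bigr).$$
So $G:\Sigma\to S^2$ is a local diffeomorphism, hence a diffeomorphism. The metric $G^*g_S$ is uniformly equivalent to $e^{-2r}b|_\Sigma$. For the rest of the proof we identify $\Sigma$ with $S^2$ by $G$.

Because $I+A$ is a Codazzi tensor, the displayed metric has Levi-Civita connection $(I+A)^{-1}\nabla(I+A)$. Its curvature form therefore equals that of $b|_\Sigma$:
$$(1-\Delta\rho)\,d\omega=(\det A-1)\,d\mu .$$
Also $e^{2\rho}d\omega=\det(I+A)\,d\mu$ and $e^{-2\sigma}=\frac{\kappa-1}{\kappa+1}$. Thus $u=\rho-\sigma$ satisfies the exact equation

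$$1-\Delta u-e^{2u}=f=f_1+f_2,\qquad f_1\,d\omega=\operatorname{tr}B\,d\mu,\quad f_2\,d\omega=\frac{2\det B}{\kappa+1}\,d\mu. \tag{6.10}$$

By (2.4), (6.3), (6.6) and the embedding $W^{1,1}(S^2)\subset L^2$,

$$\Bigl|\int f_1\psi\,d\omega\Bigr|\le C\delta\|\psi\|_{W^{1,1}}. \tag{6.11}$$

Since $B$ is bounded, (6.3) also gives

$$\|f_2\|_1\le C\eta I_2\le C\delta^2,\qquad\|f_2\|_{6/5}\le C(\eta^{3/5}I_2)^{5/6}\le C\delta. \tag{6.12}$$

As $L^{6/5}\subset W^{-1,3}$, we conclude that $\|f\|_{W^{-1,3}}\le C\delta$.

Solve $-\Delta v=f-\bar f$ with $\bar v=0$. Then
$$|\bar f|+\|v\|_\infty+\|Dv\|_3\le C\delta.$$
The function $w=u-v$ satisfies

$$\Delta w=1-\bar f-e^{2u}. \tag{6.13}$$

In particular $\int e^{2u}\le C$, and so $\|1-\Delta w-e^{2w}\|_1\le C\delta$. Let $p$ be the point given by Lemma 5.1, and put $\xi=u-w_p$. By that lemma, (G1) and the bounds for $v$,

$$\int e^{|\xi|/(C\delta)}d\omega_p+\int e^{|\xi-\bar\xi|/(C\delta)}d\omega\le C,\qquad\|D\xi\|_{3/2}\le C\delta. \tag{6.14}$$

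Let $d=d(o,p)$, which is not yet known to be bounded. By (6.13) and (G3), $\bar u\le\min u+C$. Since $\rho\le r$ and $|w_p|\le d$, it follows that

$$e^{\sigma+\bar\xi}\le Ce^d/\eta. \tag{6.15}$$

### Step 3. The mass fixes the center

We use an obstruction of Kazdan–Warner type, in the spirit of [NT1, NT2], with errors that are uniform in $d$.

Write $p=(\cosh d,\sinh d\,a)$ with $a\in S^2$. Put
$$\mathbf e=(\sinh d,\cosh d\,a),\qquad\phi=e^{w_p}\langle\mathbf e,(1,\omega)\rangle .$$
The map $\omega\mapsto e^{w_p}(1,\omega)-p$ is an isometry from $(S^2,e^{2w_p}g_S)$ onto the unit sphere of $p^\perp$, and $\mathbf e$ is a unit vector in $p^\perp$. Hence $\phi$ is a first spherical harmonic for this round metric, and $|\phi|\le1$. By conformal invariance, $\|D\phi\|_2^2=8\pi/3$. Moreover,
$$\langle\mathbf e,\ell\rangle=e^{\sigma+\xi}\phi .$$

Let $\Delta_p$ be the Laplacian of $e^{2w_p}g_S$. Equation (6.10) says that $f\,d\omega=(1-\Delta_p\xi-e^{2\xi})\,d\omega_p$. Since $\Delta_p\phi=-2\phi$, (6.14) gives
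$$\int f\phi\,d\omega=\int(1+2\xi-e^{2\xi})\phi\,d\omega_p=O(\delta^2).$$
By (6.12), also $\int f_1\phi\,d\omega=O(\delta^2)$. Furthermore, (6.14) implies
$$\|(e^{\xi-\bar\xi}-1)\phi\|_{W^{1,1}}\le C\|e^{\xi-\bar\xi}-1\|_2\|\phi\|_{W^{1,2}}+\|e^{\xi-\bar\xi}\|_3\|D\xi\|_{3/2}\le C\delta.$$
Together with (6.11) and (6.15), this gives

$$\Bigl|\int_\Sigma\langle\mathbf e,\ell\rangle\operatorname{tr}B\,d\mu\Bigr|=e^{\sigma+\bar\xi}\Bigl|\int f_1e^{\xi-\bar\xi}\phi\,d\omega\Bigr|\le Ce^d\eta^{-1}\delta^2=Ce^d\eta^\varepsilon. \tag{6.16}$$

On the other hand, $x=(\ell+z)/(1+\kappa)$. By (6.2)–(6.4), the mass formula (2.5) becomes
$$16\pi\,\mathbf m=\frac2{1+\kappa}\int_\Sigma\ell\,\operatorname{tr}B\,d\mu+O(\eta^\varepsilon).$$
Pair this with $\mathbf e$, whose Euclidean norm is at most $Ce^d$. Using $\mathbf m=m\,o$ and (6.16), we find
$$|m|\sinh d\le Ce^d\eta^\varepsilon .$$
Thus $1-e^{-2d}\le C\eta^\varepsilon$, and hence $d\le C\eta^\varepsilon$.

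### Step 4. Conclusion

Now $|w_p|\le C\eta^\varepsilon$, so (6.14) gives $\|u\|_2+\|e^{2u}-1\|_2\le C\eta^\varepsilon$. By (6.13), $\|w\|_{W^{2,2}}\le C\eta^\varepsilon$. Therefore $\|\rho-\sigma\|_\infty\le C\eta^\varepsilon$.

At the extrema of $r$ we have $c=1$, and so $\rho=r$. Hence $|r-\sigma|\le C\eta^\varepsilon$ on all of $\Sigma$. Since $|\nabla^2r|\le C$, Taylor's formula along geodesics of $\Sigma$ gives $|\nabla r|^2\le C\eta^\varepsilon$.

For large $r_0$ it follows that $\sigma>\sigma_0$ and that $\Sigma$ is $\theta_0$-close to $S_\sigma(o)$. By Theorem A, $\Sigma=\Sigma_\sigma$. ∎

## 7. Sharpness

**The decay rate.** We use the coordinate change by which Chruściel and Herzlich [CH] showed that the mass is not invariant at $\tau=n/2$. Let $g=\Phi^*b$, where
$$\Phi(r,\omega)=(r+f(r),\omega),\qquad f(r)=e^{-nr/2}.$$
Then $R_g=-nN$ and $|h|+|\bar\nabla h|=O(e^{-nr/2})$. In $\mathbb U(\cosh r)(\partial_r)$ the terms linear in $f$ cancel, leaving $N\cosh r\,(f'^2-4ff')(1+o(1))$. So the limit (1.2) exists and equals the timelike vector
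$$2^{-n-3}n(n+8)\,o.$$
However, for every $p$ near $o$, the sphere $\Phi^{-1}(S_\sigma(p))$ is umbilic, stable and enclosing, and has $H_g=N\coth\sigma$. Thus assertions 2 and 3 of Theorem A, and Theorem B, fail at $\tau=n/2$.

**The mass vector.** Suppose there are hypersurfaces with $H_g=N\coth\sigma_j$, $\sigma_j\to\infty$, that are $\theta_0$-close to $S_{\sigma_j}(p_0)$ for a fixed $p_0$. Then (3.3), applied with origin $p_0$, shows that $\mathbf m$ is timelike or zero. So a foliation as in Theorem A cannot exist for a nonzero null or spacelike mass vector.

**The enclosing condition.** Let $g=b+\varphi(\omega)\sinh^{-n}r\,dr^2$, where $\varphi\ge0$ is smooth, is not identically zero, and vanishes on a nonempty open set. This metric satisfies (1.1) with $\tau=n$ and $\upsilon=n+2$, and its curvature tends to $-1$. Its mass vector
$$\frac1{2\omega_N}\int\varphi(\omega)\,(1,\omega)\,d\omega$$
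is future timelike. But $g=b$ on an open cone. That cone contains arbitrarily large stable round spheres arbitrarily far out, and none of them is a leaf.
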